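\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbb S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Bands of trapped states and the valley valve\\ in zigzag graphene nanoribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a zigzag graphene nanoribbon with a smooth electrostatic potential of arbitrary size. Every point of an edge at which the potential crosses the energy turns out to be an additional scattering channel of the Dirac operator. We construct the corresponding scattering matrix and eigenfunction expansion. It follows that a gate confines a whole band of absolutely continuous states for all times, without any tuning. We then find the asymptotics of the tight-binding scattering matrix as the lattice constant tends to zero: the two valleys are glued along the new channels with explicit phases. This proves the valley-valve formula of Akhmerov, Bardarson, Rycerz and Beenakker, with a logarithmic correction.
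\end{abstract}

\section{Introduction}

Klein tunneling \cite{KNG} makes it hard to confine electrons in graphene by an electric field. For zigzag nanoribbons, Kozlov, Nazarov and Orlof \cite{KNO} constructed small, finely tuned potentials with an embedded eigenvalue just below a threshold. Their model rests on the customary assumption that a smooth potential does not couple the two valleys. Two questions remain. Can a potential confine electrons without tuning? What do the decoupled Dirac equations say about the carbon lattice? We answer both, and the two answers have the same cause.

The ribbon is the strip $\Pi=[0,1]\times\R$. One valley is described \cite{BF} by the operator $H=D+V$ acting on $w=(u,v)$, where
\begin{equation}\label{dirac}
D=\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix},\qquad u(0,y)=0,\quad v(1,y)=0 .
\end{equation}
The other valley is described by the complex conjugate operator. The potential $V\in C^\infty(\Pi)$ is real and equals a constant $V_\pm$ for $\pm y\ge R$. Its traces on the edges are $V_j(y)=V(j,y)$, $j=0,1$.

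The thresholds of $D$ are $\pm\omega_2,\pm\omega_3,\dots$, with $\omega_2\approx4.60$. An energy $E$ is \emph{regular} if $E-V_\pm$ are not thresholds and $E$ is not a critical value of $V_0$ or $V_1$; in particular $E\ne V_\pm$. Regular energies form an open set of full measure. Let $\Omega$ be the set of regular energies that are not eigenvalues of $H$.

A \emph{crossing point} is a point $p=(j,y_p)$ of an edge with $V(p)=E$. If $\nu$ is the distance to that edge, we put
\[
b_p=\partial_yV(p),\qquad \beta_p=\partial_\nu V(p)/b_p .
\]
We call $p$ a \emph{source} if $b_p>0$ and a \emph{sink} if $b_p<0$. Let $s_\inn$, $s_\out$ be the numbers of sources and sinks, and $n_\inn$, $n_\out$ the numbers of incoming and outgoing waves at the two ends of the ribbon together. A state $f\in L^2(\Pi)^2$ is \emph{trapped} if
\[
\lim_{L\to\infty}\ \sup_{t\in\R}\|1_{|y|>L}\,e^{-itH}f\|=0 .
\]

\begin{theorem}\label{T1}
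{\rm(i)} A compact set of regular energies contains finitely many eigenvalues, counted with multiplicity. In $\Omega$ the spectrum of $H$ is purely absolutely continuous, of multiplicity $n_\inn+s_\inn=n_\out+s_\out$.

{\rm(ii)} The trapped states with energies in $\Omega$ form a reducing subspace, on which $H$ has multiplicity at least $s_\inn-n_\out$ almost everywhere.

{\rm(iii)} If $V$ has compact support and takes a positive value on each edge, then the spectrum of $H$ on this subspace contains the interval
\[
0<E<\min\{\max V_0,\ \max V_1,\ \omega_2\}.
\]
\end{theorem}

These states are orthogonal to all eigenfunctions. As $|t|\to\infty$ they collapse onto the edges, in a layer of width of order $1/|t|$; see (\ref{collapse}).

We call $V$ a \emph{junction at energy $E$} if $\partial_yV\ge0$, $E$ is regular, $0<E-V_-<\omega_2$ and $0<V_+-E<\omega_2$. An infinite chain of junctions, which may be periodic or random, confines every state.

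\begin{theorem}\label{T2}
Let $V$ be a junction at all energies of a compact interval $K$. Form a potential on $\Pi$ from a two-sided sequence of translates of $V(x,y)$ and $V(x,-y)$, $|y|\le R$, taken alternately and joined by constant plateaus. If all plateaus are longer than some $\ell(V,K)$, then the spectrum of the resulting Dirac operator contains $K$ and is purely absolutely continuous there, and every state with energies in $K$ is trapped.
\end{theorem}

Now consider the honeycomb ribbon with $N$ zigzag chains. Put $\varepsilon=1/N$; the lattice constant is $a=2\varepsilon/\sqrt3$. For $n=1,\dots,N$ the atoms lie in the rows
\[
A_n=\{(n-\tfrac23)\varepsilon\}\times a(\mathbb Z+\tfrac{n-1}2),\qquad
B_n=\{(n-\tfrac13)\varepsilon\}\times a(\mathbb Z+\tfrac n2).
\]
The tight-binding operator is $H_N=D_N+V$, where $\varepsilon D_N$ is the nearest-neighbour adjacency operator and $\|\psi\|^2=a\varepsilon\sum|\psi|^2$. A pair $(u,v)$ is put on the lattice by taking $v$ on the $A$ atoms and $u$ on the $B$ atoms. The two valleys carry the factors $e^{\mp i\kappa y}$, $\kappa=4\pi/3a$. Let $S_N(E)$ be the scattering matrix of $H_N$.

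In Sect.~\ref{s:S} we construct for $E\in\Omega$ a unitary matrix $S(E)$, which maps the amplitudes of incoming waves and sources to those of outgoing waves and sinks. In the second valley the roles are exchanged and the matrix is $S^T$. Hence each crossing point labels one row and one column of $\bS=S\oplus S^T$. We split $\bS$ into blocks, writing $\bullet$ for waves and $\dagger$ for crossing points, and put
\begin{gather}
\phi_p=jN\pi+\frac{2\pi y_p}{3a}-\beta_p\ell_N,\qquad \ell_N=\log\frac{3N}2-\frac{2\pi}{3\sqrt3},\label{phase}\\
U_N=\operatorname{diag}\big(e^{i\operatorname{sgn}(b_p)\phi_p}\big),\qquad
\Sigma_N=\bS_{\bullet\bullet}+\bS_{\bullet\dagger}(U_N^{-1}-\bS_{\dagger\dagger})^{-1}\bS_{\dagger\bullet}.\label{glue}
\end{gather}

\begin{theorem}\label{T3}
{\rm(i)} Let $K\subset\Omega$ be a compact interval. Let $K_{N,M}$ be the set of $E\in K$ for which the inverse in {\rm(\ref{glue})} exists and has norm at most $M$. Then, for every $M$,
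\[
\lim_{N\to\infty}\ \sup_{E\in K_{N,M}}\|S_N(E)-\Sigma_N(E)\|=0 .
\]
Moreover, $\lim_{M\to\infty}\limsup_{N\to\infty}|K\setminus K_{N,M}|=0$.

{\rm(ii)} Let $f$ be a trapped state with energies in $\Omega$, and let $f_N$ be $e^{-i\kappa y}$ times the averages of $f$ over the lattice cells. If $t_N\to\infty$ and $t_N/N\to0$, then
\[
\frac1{t_N}\int_0^{t_N}\|1_{|y|>R+1}\,e^{-itH_N}f_N\|^2dt\to0 .
\]
\end{theorem}

Without crossing points $S_N\to S\oplus S^T$, which justifies the decoupling of the valleys. At a sink, however, the whole arriving flux passes to the other valley, no matter how smooth the potential is. For a junction this determines the conductance.

\begin{theorem}\label{T4}
Let $V$ be a junction at energy $E$, with crossing points $p_0$, $p_1$ on the edges $x=0$, $x=1$. There are $\mathcal V\in[0,1]$ and $\vartheta\in\R$, independent of $N$, such that the transmission probability of $H_N$ is
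\[
G_N=\frac{\mathcal V}2\big(1-\cos(\phi_{p_1}-\phi_{p_0}+\vartheta)\big)+o(1).
\]
If $\mathcal P(y)$ is a junction at energy $E$ and the potential is $\mathcal P(y-\Delta x)$ with $\Delta=\Delta_N\to0$, then
\begin{equation}\label{valve}
G_N=\frac12-\frac12\cos\Big(N\pi+\frac{2\pi\Delta}{3a}-2\Delta\log N\Big)+o(1).
\end{equation}
\end{theorem}

The blocking of the current by a junction was observed numerically in \cite{WA} and named the valley valve in \cite{RTB}. The work closest to ours is that of Akhmerov, Bardarson, Rycerz and Beenakker \cite{ABRB}. They identified the crossing points as attractors which scatter between the valleys. They also derived (\ref{valve}) without the logarithmic term, by a formal projection onto the two lowest modes for a linear potential. The physical picture, and the use of a differential equation in the wave vector, are theirs. Simulations in \cite{WWR} show strong intervalley scattering for smooth disorder as well. We know of no earlier proof of (\ref{valve}), and of no earlier version of (\ref{glue}) or of Theorems \ref{T1} and \ref{T2}.

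The zigzag problem is not elliptic \cite{KNO}, and its edge states at zero energy were studied in \cite{Sch,FS}. On these states $H$ acts as a pseudodifferential operator of order zero. Sources, sinks and scattering matrices for such operators on closed manifolds appear in \cite{CS,DZ,Tao,Wang}. The idea of treating a singular boundary point as an outlet is familiar from cusps \cite{NT}. Here the edges have to be coupled to the open ends of the ribbon, with estimates that are uniform in $N$ on the whole Brillouin zone.

In Sect.~\ref{s:free} we describe the edge states and waves of both models without potential. In Sect.~\ref{s:pot} we find the singularities at the crossing points, prove a compactness result and construct $S$. Theorems \ref{T1} and \ref{T2} are proved in Sect.~\ref{s:trap}, and Theorems \ref{T3} and \ref{T4} in Sect.~\ref{s:lat}. Two technical proofs are given in the appendices.

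\section{Ribbon without potential}\label{s:free}

\subsection{Problem statement}

Until Sect.~\ref{s:green} we treat both models together and omit the index $N$. The constants in $\lesssim$ do not depend on $N$, which is large, or on the spectral parameter, which stays near a given regular energy. Scalar products are linear in the first argument.

Let $\hat\psi(k)=(2\pi)^{-1/2}\int e^{-iky}\psi\,dy$. On the lattice the integral is replaced by $a\sum$ along each row. The shift of $k$ by the period $2\pi/a=3\kappa/2$ then multiplies each row by a sign. In the continuum $D$ is the direct integral of the operators
\[
h(k)(u,v)=(v'+kv,\,-u'+ku),\qquad u(0)=v(1)=0,
\]
in $\mathfrak h=L^2(0,1)^2$. Smooth compactly supported functions satisfying the boundary conditions form a core, and equations are understood weakly against them. On the lattice, with $v_n$, $u_n$ the values on $A_n$, $B_n$,
\begin{equation}\label{fibre}
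\big(h(k)(u,v)\big)_n=\varepsilon^{-1}(v_{n+1}-\mu v_n,\ u_{n-1}-\mu u_n),\qquad \mu=-2\cos\frac{ka}2,
\end{equation}
where $u_0=v_{N+1}=0$. We regard these vectors as step functions in $\mathfrak h$. Note that $\mu(-\kappa+\xi)=1-\varepsilon\xi+O(\varepsilon^2\xi^2)$.

Modulo the period, the \emph{Dirac points} of the lattice are $\pm\kappa$, and its \emph{flat band} is $\mathcal B=\{|\mu|<1\}=(-\kappa,-\kappa/2)$. In the continuum the Dirac point is $0$ and $\mathcal B=(0,\infty)$. Let $\rho(k)$ be the distance to the Dirac points and $\Lambda=1+\rho$. The space $\cH^s$ has the norm given by
\[
\|\psi\|_s^2=\int\Lambda^{2s}\|\hat\psi(k)\|^2dk,
\]
with the integral over $\R$ or over a period. We put $|\psi|_s=\|\psi\|_s+\|D\psi\|_s$. The norms $\|\cdot\|_s$ are also used for scalar functions on an edge; the edges of the lattice are $A_1$ and $B_N$.

An operator has \emph{order} $m$ if it maps $\cH^{s+m}$ to $\cH^s$ for all $s$, uniformly in $N$. A \emph{symbol} of order $m$ is an operator-valued Fourier multiplier with $\|\partial_k^lA\|\lesssim\Lambda^{m-l}$ for all $l$. Let $\mathcal C$ be the class of smooth functions $\varphi$ for which $\varphi'=\partial_y\varphi$ has compact support. If $\varphi\in\mathcal C$ depends only on $y$, or if $A$ is scalar, then
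\[
\widehat{[A,\varphi]\psi}(k)=(2\pi)^{-1/2}\int_\R\frac{A(k)-A(k-\lambda)}{i\lambda}\,\widehat{\varphi'}(\lambda)\,\hat\psi(k-\lambda)\,d\lambda .
\]
Taylor's formula and the inequality $\Lambda(k)\le(1+|\lambda|)\Lambda(k-\lambda)$ show that
\begin{equation}\label{calc}
[A,\varphi]\ \text{has order }m-1,\qquad [A,\varphi]+i\varphi'\,\partial_kA\ \text{has order }m-2 .
\end{equation}
The same formula with $A=\Lambda^s$ shows that multiplication by any $\varphi\in\mathcal C$ has order $0$. With $A=h$ it shows that $[D,\varphi(y)]$ has order $0$.

\subsection{Edge states}

Let $\theta(k)$ vanish outside $\mathcal B$, and on $\mathcal B$ let it be a fixed smooth function of $\rho$, equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Let $\varsigma(\nu)$ be smooth, equal to $1$ for $\nu\le1/2$ and to $0$ for $\nu\ge3/4$. The vector $e_0(k)\in\mathfrak h$ has only a $v$ component and $e_1(k)$ only a $u$ component. In the continuum and on the lattice this component is, respectively,
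\[
\theta(k)\varsigma(\nu)\sqrt{2k}\,e^{-k\nu},\qquad \theta(k)\varsigma(\nu)\sqrt{(1-\mu^2)/\varepsilon}\ \mu^{r},
\]
where $r=n-1$ for $j=0$ and $r=N-n$ for $j=1$. Define
\[
\widehat{T_j\psi}(k)=\langle\hat\psi(k),e_j(k)\rangle,\qquad Q=1-T_0^*T_0-T_1^*T_1,\qquad d(k)=\langle\nu e_j,e_j\rangle .
\]
Thus $T_j\psi$ is a function on the edge $j$. On the lattice its Fourier transform gains the factor $(-1)^{jN}$ over a period. We write $V_j^\nu=\partial_\nu V(j,\cdot)$.

\begin{lemma}\label{L1}
The operators $T_j$ and $d$ are symbols of orders $0$ and $-1$. The operators $T_jD$, $DT_j^*$ and $T_iT_j^*-\delta_{ij}\theta^2$ have every negative order. Moreover,
\begin{gather}
\|Q\psi\|_{s+1}\lesssim|\psi|_s,\label{Q}\\
\|T_jV\psi-(V_j+V_j^\nu d)T_j\psi\|_1\lesssim|\psi|_{-1}.\label{TV}
\end{gather}
In the continuum $d(k)=1/(2k)+O(e^{-ck})$ for $k\ge2$. On the lattice, for $2\le\xi\le\kappa/8$,
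\begin{equation}\label{int}
\int_{-\kappa+\xi}^{-\kappa/2-\xi}d(k)\,dk=\ell_N-\log\xi+O(e^{-c\xi}+\xi/N).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{a:A}. For $\omega\neq0$ and $\varphi(y)\in\mathcal C$ we have
\[
\omega T_j\varphi=\varphi T_jD+[T_j,\varphi]D-T_j\varphi(D-\omega).
\]
Together with (\ref{Q}) this gives
\begin{equation}\label{reg}
\|\varphi\psi\|_{s+1}\lesssim|\psi|_s+\|\varphi(D-\omega)\psi\|_{s+1}.
\end{equation}

\subsection{Propagating waves}\label{s:waves}

We use the following facts about the continuum from \cite[Sect.~2]{KNO}. The eigenvalues $\omega(k)$ of $h(k)$ are simple. A real number $\omega\ne0$ is an eigenvalue for finitely many real $k$, and there $\omega'(k)\ne0$ unless $\omega$ is a threshold. For $0<|\omega|<\omega_2$ there is exactly one such $k$, and with our conventions $\omega\,\omega'(k)<0$.

Let $E$ be regular. The \emph{waves} at the end $\pm\infty$ are the solutions $w_m=e^{ik_my}X_m(x)$ of $(D+V_\pm-E)w=0$ with real $k_m$. We take $X_m$ real with $|\omega'(k_m)|\,\|X_m\|^2=1$. A wave is \emph{outgoing} if $\pm\omega'(k_m)>0$ and \emph{incoming} otherwise. Waves continue analytically to complex energies $z$ near $E$. For $\Im z>0$ an outgoing wave decays towards its end at a rate comparable to $\Im z$.

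On the lattice $h(-\kappa)^{-1}$ is a summation operator. It converges in norm to the compact Volterra operator $h(0)^{-1}$ of the continuum. Also $h(k)=h(-\kappa)+\varepsilon^{-1}(1-\mu)\sigma_1$, where $\sigma_1$ exchanges $u$ and $v$. Hence the resolvents of $h(-\kappa+\xi)$ converge in norm, locally uniformly in complex $\xi$ and $\omega$ off the poles, to those of the continuum. For large $\rho$, the bounds on $T_jD$ and $Q$ in Lemma \ref{L1}, read at fixed $k$, give
\begin{equation}\label{far}
\|(h(k)-\omega)^{-1}\|\lesssim1 .
\end{equation}
So for large $N$ the lattice waves are $e^{-i\kappa y}(w_m+o(1))$ and their complex conjugates. Conjugation exchanges incoming and outgoing waves.

Fix smooth functions $\chi_\pm(y)$, equal to $0$ for $\pm y\le R+1$ and to $1$ for $\pm y\ge R+2$. Let $\chi_m$ be the one belonging to the end of $w_m$. Fix also $\chi_0\in C_c^\infty(\R)$ equal to $1$ for $|y|\le R+3$. We consider functions
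\begin{equation}\label{dec}
\psi=\sum_mc_m\chi_mw_m+\psi_0,\qquad\psi_0\in\cH^{-1},
\end{equation}
and call them \emph{radiating} if only outgoing waves occur. As usual, $S_N(E)$ is the unitary matrix which maps the incoming amplitudes $c_m$ of a solution (\ref{dec}) of $H_N\psi=E\psi$ to the outgoing ones.

\subsection{Non-homogeneous problem}

\begin{theorem}\label{Tfree}
Let $V$ be constant, $z$ close to a regular energy and $\Im z\ge0$. For $F\in\cH^{-1}$ supported in a fixed compact set, the equation $(H-z)\psi=F$ has a unique radiating solution. It has a decomposition {\rm(\ref{dec})} with $|c|+\|\psi_0\|_{-1}\lesssim\|F\|_{-1}$.
\end{theorem}

The proof is in Appendix \ref{a:B}.

\section{Ribbon with potential}\label{s:pot}

\subsection{Asymptotics at the crossing points}\label{s:asy}

Let $z$ be close to a regular energy $E$ and $\eta=\Im z\ge0$. Let $\psi$ be a radiating solution of $(H-z)\psi=F$, where $F\in\cH^1$ is supported in a fixed compact set. Put
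\[
\mathcal M=\|\chi_0\psi\|_{-1}+\|F\|_1 .
\]
We apply Theorem \ref{Tfree} to $\chi_\pm\psi$ and write $\psi=(1-\chi_+^2-\chi_-^2)\psi+\sum\chi_\pm(\chi_\pm\psi)$. This gives a decomposition (\ref{dec}) with
\begin{equation}\label{lead}
|c|+|\psi_0|_{-1}+\|(H-z)\psi_0\|_1\lesssim\mathcal M .
\end{equation}
Two applications of (\ref{reg}) with nested cut-offs give
\begin{equation}\label{tail}
\|\varphi\psi_0\|_1\lesssim\mathcal M\quad\text{for }\varphi(y)\in\mathcal C\text{ supported in }|y|>R .
\end{equation}

Let $p=(j,y_p)$ be a crossing point. By the Malgrange preparation and division theorems \cite[Theorems 7.5.5, 7.5.6]{Ho}, near $(y,z)=(y_p,E)$ there are smooth functions $q\neq0$, $q_1$, $\zeta_p$, $\beta_p$ with
\begin{equation}\label{mal}
V_j(y)-z=q(y,z)\,(y-\zeta_p(z)),\qquad V_j^\nu/q=\beta_p(z)+(y-\zeta_p(z))\,q_1(y,z).
\end{equation}
For real $z$, the numbers $\zeta_p(z)$ and $\beta_p(z)$ are the $y_p$ and $\beta_p$ of the energy $z$. Hence $\Im\beta_p=O(\eta)$. Taking imaginary parts at $y=\Re\zeta_p$ gives $\Im\zeta_p=\eta/\Re q$, and $q$ is close to $b_p$. Put
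\[
\Phi_p(k)=\exp\Big(-i\zeta_pk+i\beta_p\int^kd\Big).
\]
Since $d\lesssim\Lambda^{-1}$, there are $\rho_0$ and $c>0$ with
\begin{equation}\label{mono}
\operatorname{sgn}(b_p)\,\partial_k\log|\Phi_p|\ge c\eta\quad\text{for }\rho\ge\rho_0 .
\end{equation}
Choose cut-offs $\chi_p(y)$ with small supports, equal to $1$ near $y_p$, and put $g_p=\chi_pT_j\psi_0$.

\begin{prop}\label{P1}
We have
\begin{equation}\label{struct}
\Big\|\psi_0-\sum_pT_j^*g_p\Big\|_0+\sum_p\sup_k|\hat g_p(k)|+\|\psi_0\|_{-3/4}\lesssim\mathcal M .
\end{equation}
If $k_1,k_2\in\mathcal B$ satisfy $\rho(k_1),\rho(k_2)\ge\xi\ge\rho_0$ and $|\Phi_p(k_2)|\le|\Phi_p(k_1)|$, then
\begin{equation}\label{transport}
\Big|\hat g_p(k_2)-\frac{\Phi_p(k_2)}{\Phi_p(k_1)}\,\hat g_p(k_1)\Big|\lesssim\mathcal M\xi^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $g=T_j\psi_0$. By Lemma \ref{L1} and (\ref{lead}),
\begin{equation}\label{scalar}
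\|(V_j-z)g+V_j^\nu d\,g\|_1\lesssim\mathcal M .
\end{equation}
In particular $\|(V_j-z)g\|_0\lesssim\mathcal M$. Dividing by $V_j-z$ away from its zeros, and by $q$ near them, we get
\[
\Big\|g-\sum_{p\text{ on edge }j}g_p\Big\|_0+\|(y-\zeta_p)g_p\|_0\lesssim\mathcal M .
\]
With (\ref{Q}) this bounds the first term of (\ref{struct}).

Multiply the function in (\ref{scalar}) by $\chi_p/q$ and commute $d$ to the left; the commutator has order $-2$. By (\ref{mal}) we obtain $(y-\zeta_p+\beta_pd)g_p+d\big(q_1(y-\zeta_p)g_p\big)$. The last term is $O(\mathcal M)$ in $\cH^1$. Hence
\begin{equation}\label{ode}
(i\partial_k-\zeta_p+\beta_pd)\,\hat g_p=r_p,\qquad\int\Lambda^2|r_p|^2dk\lesssim\mathcal M^2 .
\end{equation}
The function $\Phi_p$ solves the homogeneous equation. Variation of constants, (\ref{mono}) and the Cauchy--Schwarz inequality give (\ref{transport}).

The function $\hat g_p$ is the convolution of a Schwartz function with $\hat g$, which is supported in $\mathcal B$. So $|\hat g_p|\lesssim\mathcal M$ outside $\mathcal B$ and where $\rho\le\rho_0$. On the remaining interval we use (\ref{transport}), with $k_1$ at the end where $|\Phi_p|$ is largest. For a source in the continuum with $\eta>0$ we let $k_1\to\infty$. Then $\Phi_p$ grows exponentially and $\hat g_p$ at most polynomially, so
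\begin{equation}\label{source}
|\hat g_p(\xi)|\lesssim\mathcal M\xi^{-1/2}.
\end{equation}
Finally, $\int\Lambda^{-3/2}dk\lesssim1$ gives the bound in $\cH^{-3/4}$.
\end{proof}

Consider now the continuum and $z=E$. By (\ref{ode}) there is a number $c_p$ with
\begin{equation}\label{amp}
\hat g_p(k)=c_p|b_p|^{-1/2}e^{-iy_pk}k^{i\beta_p/2}+O\Big(\mathcal Me^{-ck}+\int_k^\infty|r_p|\Big),\qquad k\ge2 .
\end{equation}
The remainder is $O(\mathcal Mk^{-1/2})$, and by Hardy's inequality its $L^2$ norm is $O(\mathcal M)$. Let $\Psi_p$ be the vector whose $v$ component (if $j=0$) or $u$ component (if $j=1$) is
\[
\frac{\Gamma(\frac32+\frac{i\beta_p}2)}{\sqrt{\pi|b_p|}}\,\big(\nu-i(y-y_p)\big)^{-\frac32-\frac{i\beta_p}2},
\]
the other component being zero. Up to a square integrable term, its Fourier transform is $|b_p|^{-1/2}e^{-iy_pk}k^{i\beta_p/2}e_j(k)$. Thus
\begin{equation}\label{sing}
\sum_p|c_p|+\Big\|\psi_0-\sum_pc_p\Psi_p\Big\|_0\lesssim\mathcal M .
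\end{equation}
Note that $\Psi_p\notin L^2$, while $\varphi\Psi_p\in L^2$ if $\varphi\in\mathcal C$ vanishes at $p$.

We call $w$ \emph{admissible} if it has the form (\ref{dec}) and $(H-E)w\in\cH^1$ has compact support. After subtracting the incoming waves we can apply (\ref{sing}). So $w$ has well-defined amplitudes $c_m(w)$ and $c_p(w)$. We collect those of incoming waves and sources in $c^\inn(w)$, and those of outgoing waves and sinks in $c^\out(w)$.

\subsection{Compactness}

For lattice functions, $\psi_N\rightharpoonup(w^+,w^-)$ means that $\langle\psi_N,e^{\mp i\kappa y}f\rangle\to\langle w^\pm,f\rangle$ for all $f\in C_c^\infty(\Pi)^2$. For sequences bounded in $\cH^{-1}$ this is equivalent, by Poisson summation, to the weak convergence $\hat\psi_N(\mp\kappa+\cdot)\rightharpoonup\hat w^\pm$ in $L^2_{\rm loc}(\R;\mathfrak h)$. We write $c^+=c(w^+)$ and $c^-=\overline{c(\overline{w^-})}$.

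\begin{prop}\label{P2}
Let $E$ be regular, $z_n\to E$ and $\Im z_n\ge0$. Let $\psi_n$ be radiating solutions as in Sect.~{\rm\ref{s:asy}} with bounded $\mathcal M$, either all in the continuum or on lattices with $N=N_n\to\infty$. A subsequence converges weakly to $w$, respectively to $(w^+,w^-)$, and its wave amplitudes converge to those of the limit. The functions $w$, $w^+$, $\overline{w^-}$ are admissible and solve the limit equations. If the limit is zero, then $\|\chi_0\psi_n\|_{-1}\to0$. Moreover:

{\rm(i)} In the continuum with real $z_n$, the amplitudes $c_p$ converge to $c_p(w)$.

{\rm(ii)} In the continuum with $\Im z_n>0$, we have $c_p(w)=0$ at the sources. On the lattice with $N\Im z_n\to\infty$, we have $c_p^+=0$ at the sources and $c_p^-=0$ at the sinks.

{\rm(iii)} On the lattice with real $z_n$, if $e^{i\phi_p(z_n)}\to\upsilon_p$, then $c_p^+=\upsilon_pc_p^-$.

For real $z_n$ the potential may also depend on $n$, provided that it converges in $C^\infty$ and that $R$, $V_\pm$ are fixed.
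\end{prop}

\begin{proof}
Weak limits exist by (\ref{lead}). For $f$ in the core, (\ref{fibre}) gives
\begin{equation}\label{cons}
\|H_Ne^{-i\kappa y}f-e^{-i\kappa y}Hf\|_1\to0 .
\end{equation}
Indeed, the error is $O(\varepsilon)$ except on two rows, where it is $O(1)$. This and its complex conjugate give the limit equations.

On a bounded neighbourhood of a Dirac point, the functions $\widehat{\chi_0\psi_n}$, their $k$-derivatives and $h\,\widehat{\chi_0\psi_n}$ are bounded in $L^2(dk;\mathfrak h)$. The inverse of $h$ at the Dirac point converges in norm to a compact operator. So these functions are precompact in $L^2(dk;\mathfrak h)$. The bound in $\cH^{-3/4}$ makes the contribution of large $\rho$ to $\|\chi_0\psi_n\|_{-1}$ uniformly small. This proves the assertion about a zero limit.

On the lattice $e_j$ is real and even in $k$, and $e_j(-\kappa+\xi)$ tends to the vector $e_j(\xi)$ of the continuum. Weak convergence therefore gives, for each $\xi$,
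\begin{equation}\label{ends}
\hat g_p(-\kappa+\xi)\to\hat g_p[w^+](\xi),\qquad
(-1)^{jN}\hat g_p(-\kappa/2-\xi)=\hat g_p(\kappa-\xi)\to\overline{\hat g_p[\overline{w^-}](\xi)} ,
\end{equation}
where $g_p[w]$ is the function $g_p$ built from $w$. In the continuum, likewise, $\hat g_p\to\hat g_p[w]$ pointwise. Now (i) follows from the uniform remainder in (\ref{amp}), and the first part of (ii) from (\ref{source}).

For the second part of (ii), let $k_1$ in (\ref{transport}) be the midpoint of $\mathcal B$. Take $k_2=-\kappa+\xi$ at a source and $k_2=-\kappa/2-\xi$ at a sink. By (\ref{mono}), $\Phi_p(k_2)/\Phi_p(k_1)\to0$. So the corresponding limit in (\ref{ends}) is $O(\xi^{-1/2})$, and its amplitude vanishes.

For (iii) take $k_1=-\kappa+\xi$ and $k_2=-\kappa/2-\xi$. By (\ref{int}) and (\ref{phase}),
\[
(-1)^{jN}\frac{\Phi_p(k_2)}{\Phi_p(k_1)}=e^{-i\phi_p}e^{2iy_p\xi}\xi^{-i\beta_p}+O(e^{-c\xi}+\xi/N).
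\]
Let $n\to\infty$ in (\ref{transport}) and use (\ref{ends}) and (\ref{amp}). We get
\[
c_p^-e^{iy_p\xi}\xi^{-i\beta_p/2}=\upsilon_p^{-1}c_p^+e^{iy_p\xi}\xi^{-i\beta_p/2}+O(\xi^{-1/2}),
\]
and $\xi\to\infty$ gives (iii). For real $z$, (\ref{mal}) is Taylor's formula, so all estimates are uniform along a convergent sequence of potentials.
\end{proof}

\subsection{Symplectic form}\label{s:green}

From here until Sect.~\ref{s:lat} we work in the continuum.

\begin{lemma}\label{L2}
If $w$, $\tilde w$ are admissible, $F=(H-E)w$ and $\tilde F=(H-E)\tilde w$, then
\begin{equation}\label{green}
\langle F,\tilde w\rangle-\langle w,\tilde F\rangle=i\langle c^\inn(w),c^\inn(\tilde w)\rangle-i\langle c^\out(w),c^\out(\tilde w)\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By polarization we may take $\tilde w=w$. Write (\ref{dec}) as $w=w_\infty+w_0$, and accordingly $F=F_\infty+F_0$. Test the equation for $w_0$ with $\chi_0(y/L)w_\infty$. By (\ref{tail}) the commutator term is $O(L^{-1/2})$. Hence $\langle F_0,w_\infty\rangle=\langle w_0,F_\infty\rangle$, and the mixed terms cancel.

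For waves at the same end, $\langle\sigma_1w_m,w_l\rangle_{\mathfrak h}$ does not depend on $y$. So it vanishes for $m\ne l$. For $m=l$ it equals $\omega'(k_m)\|X_m\|^2$. Since $[D,\chi_\pm]=-i\chi_\pm'\sigma_1$, the quantity $2i\Im\langle F_\infty,w_\infty\rangle$ equals the wave part of (\ref{green}).

The multiplier $\Theta=\chi_0(k/L)$ commutes with $D$, so
\[
2i\Im\langle F_0,w_0\rangle=\lim_{L\to\infty}\langle[\Theta,V]w_0,w_0\rangle=-i\lim_{L\to\infty}\langle(\partial_k\Theta)w_0,(\partial_yV)w_0\rangle .
\]
The remainder from (\ref{calc}) disappears because it has order $-2$ uniformly in $L$ and tends to zero on $L^2$. Next, $\|(\partial_k\Theta)w_0\|_0=O(L^{-1/2})$, so square integrable terms do not contribute. We may thus replace $w_0$ by $\sum c_p\Psi_p$ and $(\partial_yV)w_0$ by $\sum b_pc_p\Psi_p$. By the Riemann--Lebesgue lemma, $\langle(\partial_k\Theta)\Psi_p,\Psi_{p'}\rangle\to-\delta_{pp'}/|b_p|$. The limit is therefore $i\sum\operatorname{sgn}(b_p)|c_p|^2$.
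\end{proof}

\begin{lemma}\label{L3}
There is an admissible function with any prescribed amplitudes.
\end{lemma}

\begin{proof}
For a wave take $\chi_mw_m$. For a crossing point, the inverse Fourier transform of $\theta\Phi_p$ agrees with a Schwartz function outside any neighbourhood of $y_p$. Let $g$ be its product with $\chi_p$. Then $(y-y_p+\beta_pd)g$ lies in every $\cH^s$. Reversing the derivation of (\ref{ode}) gives $(V_j-E+V_j^\nu d)g\in\cH^1$.

Modulo $L^2$, the function $T_j^*g$ is a non-zero multiple of $\Psi_p$. Hence $f=(H-E)T_j^*g$ belongs to $L^2$, and $T_0f,T_1f\in\cH^1$ by Lemma \ref{L1}. Put $r=-(D-i)^{-1}f$. Then $Qr\in\cH^1$ by (\ref{Q}). Applying $T_0$, $T_1$ to $(D-i)r=-f$ shows that $T_0r,T_1r\in\cH^1$. So $r\in\cH^1$ and
\[
(H-E)(T_j^*g+r)=(V-E+i)r\in\cH^1 .
\]
By (\ref{reg}), $\chi_0(T_j^*g+r)$ is admissible. Its only non-zero amplitude is $c_p$.
\end{proof}

\subsection{Augmented scattering matrix}\label{s:S}

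Let $\mathcal E(E)$ be the space of admissible solutions of $Hw=Ew$.

\begin{theorem}\label{TS}
{\rm(i)} A compact set of regular energies contains finitely many eigenvalues, counted with multiplicity.

{\rm(ii)} Let $E\in\Omega$, and let $F\in\cH^1$ be supported in a fixed compact set. For $z$ near $E$ with $\Im z>0$ we have $\|\chi_0(H-z)^{-1}F\|_{-1}\lesssim\|F\|_1$. As $z\to E$, the function $(H-z)^{-1}F$ converges weakly to the unique admissible solution $\mathcal R(E)F$ of $(H-E)w=F$ with $c^\inn=0$.

{\rm(iii)} For $E\in\Omega$ the maps $c^\inn$ and $c^\out$ are bijective on $\mathcal E(E)$. The matrix $S(E)$ defined by $c^\out=Sc^\inn$ is unitary and continuous in $E$. The solution with given $c^\inn$ is weakly continuous in $E$, and $\|\chi_0w\|_{-1}\lesssim|c^\inn|$.
\end{theorem}

\begin{proof}
(i) An eigenfunction has zero amplitudes, so $\|\psi\|_0\lesssim\|\chi_0\psi\|_{-1}$ by (\ref{sing}). An infinite orthonormal sequence of eigenfunctions would contradict Proposition \ref{P2}.

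(ii) If $w\in\mathcal E(E)$ and $c^\inn=0$, then $c^\out=0$ by (\ref{green}). Then $w\in L^2$ by (\ref{sing}), and so $w=0$. Suppose that the estimate fails. Then there are solutions with $z_n\to E$, $\|\chi_0\psi_n\|_{-1}=1$ and $\|F_n\|_1\to0$. Proposition \ref{P2}(ii) yields a non-zero $w\in\mathcal E(E)$ with $c^\inn=0$, a contradiction. The same proposition and uniqueness give the convergence.

(iii) Take an admissible $w$ with prescribed $c^\inn$ from Lemma \ref{L3}. Then $w-\mathcal R(E)(H-E)w$ lies in $\mathcal E(E)$ and has the same $c^\inn$. All the above arguments apply to $\Im z\le0$ if incoming and outgoing are exchanged. So $c^\out$ is bijective too, and $S$ is unitary by (\ref{green}). The bound and the continuity follow as in (ii), now from Proposition \ref{P2}(i).
\end{proof}

\section{Trapped states}\label{s:trap}

\subsection{A necessary and sufficient condition}

Let $w^l(E)$ be the basis of $\mathcal E(E)$ for which the vectors $c^\inn$ are the standard unit vectors. For $F\in C_c^\infty(\Pi)^2$ put $\mathcal FF(E)=(2\pi)^{-1/2}(\langle F,w^l(E)\rangle)_l$. Apply (\ref{green}) to the pairs $(\mathcal RF,w^l)$ and $(\mathcal RF,\mathcal RF)$. This gives
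\begin{equation}\label{dens}
c^\out(\mathcal RF)=i\sqrt{2\pi}\,S\mathcal FF,\qquad\pi^{-1}\Im\langle\mathcal RF,F\rangle=|\mathcal FF|^2 .
\end{equation}
By Theorem \ref{TS}(ii) and Stone's formula, the spectrum in $\Omega$ is purely absolutely continuous. Moreover, $\mathcal F$ extends to an isometry from the range of $1_\Omega(H)$ into the square integrable vector functions on $\Omega$, and it turns $H$ into multiplication by $E$.

This isometry is onto. Indeed, its range is invariant under multiplication by bounded functions of $E$. If $\alpha$ is orthogonal to the range, then $\langle F,\sum\alpha_lw^l\rangle=0$ almost everywhere for a countable dense set of $F$, and so $\alpha=0$.

Thus a state $f$ with energies in $\Omega$ has the amplitudes $c^\inn(E)=\mathcal Ff(E)$ and $c^\out(E)=S(E)\mathcal Ff(E)$.

\begin{theorem}\label{Tcrit}
For such a state and every $L>R$,
\begin{equation}\label{mass}
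\lim_{t\to\pm\infty}\|1_{|y|<L}\,e^{-itH}f\|^2=\int_\Omega\ \sum_{p:\ \pm b_p<0}|c_p(E)|^2\,dE .
\end{equation}
The state is trapped if and only if all its wave amplitudes $c_m(E)$ vanish almost everywhere.
\end{theorem}

\begin{proof}
By density it is enough to prove (\ref{mass}) for bounded $\mathcal Ff$ with compact support in $\Omega$. Then
\[
e^{-itH}f=(2\pi)^{-1/2}\int e^{-itE}w_E\,dE,
\]
where $w_E\in\mathcal E(E)$ has the amplitudes $c(E)$. By (\ref{sing}), $w_E-\sum c_p\Psi_p$ is bounded in $L^2(|y|<L)$. Its contribution tends to zero by the Riemann--Lebesgue lemma.

In the singular terms we substitute $E=V_j(y)$. With $p=(j,y)$ put
\[
\gamma_j(y)=|V_j'(y)|^{1/2}c_p(V_j(y)),\qquad a_j(y,k)=k^{i\beta_p/2}e_j(k).
\]
Up to another term that tends to zero, the edge $j$ contributes $\mathcal A_j(e^{-itV_j}\gamma_j)$, where
\[
\widehat{\mathcal A_j\gamma}(k)=(2\pi)^{-1/2}\int e^{-iky}a_j(y,k)\gamma(y)\,dy .
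\]
The support of $\gamma_j$ is a compact set on which $V_j'\ne0$. Near it $a_j$ is an $\mathfrak h$-valued symbol of class $S^0_{1,\delta}$ for every $\delta>0$, so $\mathcal A_j$ is bounded in $L^2$ \cite[Sect.~18.1]{Ho}. For smooth $\gamma$, stationary phase gives
\[
\mathcal A_j(e^{-itV_j}\gamma)=a_j(y,-tV_j')e^{-itV_j}\gamma+o(1)\quad\text{in }L^2 .
\]
By boundedness this holds for $\gamma_j$ as well. Hence, in $L^2(|y|<L)$,
\begin{equation}\label{collapse}
e^{-itH}f=\sum_j\gamma_j(y)\,e^{-itV_j(y)}\,a_j\big(y,-tV_j'(y)\big)+o(1),\qquad|t|\to\infty .
\end{equation}
Now $e_0\perp e_1$, $e_j(k)=0$ for $k\le0$, and $\|e_j(k)\|\to1$ as $k\to+\infty$. This proves (\ref{mass}).

We have $\|f\|^2=\int|c^\inn|^2dE=\int|c^\out|^2dE$. So both limits in (\ref{mass}) equal $\|f\|^2$ exactly when the wave amplitudes vanish. In that case $f$ is trapped, since its orbit over a bounded time interval is precompact. Otherwise a fixed positive mass leaves every bounded region.
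\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Part (i) follows from Theorem \ref{TS} and the unitarity of $\mathcal F$. By Theorem \ref{Tcrit}, the trapped states form the direct integral of the kernels of the block of $S(E)$ that maps sources to outgoing waves. This block has $s_\inn$ columns and $n_\out$ rows, which gives (ii). For a regular energy in the interval of (iii) we have $n_\out=1$, and the first crossing point on each edge is a source. So $s_\inn-n_\out\ge1$. \qed

\subsection{Proof of Theorem \ref{T2}}\label{s:chain}

A single junction has no eigenvalues. Indeed, let $w$ be an eigenfunction, and let $w_\tau$, $V_\tau$ be the translates of $w$, $V$ by $\tau$ in $y$. Then $\langle(V_\tau-V)w_\tau,w\rangle=0$. Dividing by $\tau\to0$ gives $\int\partial_yV|w|^2=0$. So $w$ vanishes on an open set, and $w=0$ by Carleman's unique continuation theorem. Thus Theorem \ref{TS} applies on $K$ to the rising junction $V(x,y)$ and to the falling junction $V(x,-y)$.

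By Sect.~\ref{s:waves}, each plateau carries one wave, and it runs towards the adjacent falling junction. In particular, a falling junction has no outgoing waves.

Let $H$ now denote the operator of the chain, and let $\Re z\in K$ with $\Im z>0$ small. Let $\|F\|_*$ be the sum of the $\cH^1$ norms of the pieces of $F$ in a smooth partition of unity by integer translates in $y$. For one piece $F$ we solve $(H-z)\psi=F$ approximately, using lengths $1\ll L\ll L'\ll\ell$.

If $F$ is farther than $3L$ from all junctions, we take the solution from Theorem \ref{Tfree} and cut off its part $\psi_0$ smoothly on the scale $L$. The commutator is $O(L^{-1})\|F\|_1$ in $\cH^1$ by (\ref{tail}), and it has $O(L)$ pieces. So its norm $\|\cdot\|_*$ is $O(L^{-1/2})\|F\|_1$.

If $F$ is within $3L$ of a junction, we take the resolvent of that single junction and cut off $\psi_0$ on the scale $L'$. The error is at most $C_LL'^{-1/2}\|F\|_1$.

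In both cases we continue each outgoing wave along its plateau, where it does not grow, and cut it off just before the falling junction. This creates a new right-hand side there. We treat it by the second construction, which now produces no waves.

Choose $L$, then $L'$, then $\ell$, and sum over the pieces. We obtain $(H-z)\psi=F-F'$ with $\|F'\|_*\le\frac12\|F\|_*$. The supports of $\psi$ and $F'$ lie within three junctions of that of $F$. On any unit interval $\psi$ is $O(\|F\|_*)$ in $\cH^{-1}$. On the middle unit interval $J_n$ of the $n$th plateau it is $O(\|F\|_*)$ in $L^2$. Iteration gives, for $F\in C_c^\infty(\Pi)^2$ and uniformly in $z$,
\[
|\langle(H-z)^{-1}F,F\rangle|\le C_F,\qquad\|1_{J_n}(H-z)^{-1}F\|\le C_Fe^{-c|n|}.
\]
The same holds for $\Im z<0$, with the roles of the two kinds of junction exchanged, and for a slightly larger $K$.

The first bound gives absolute continuity. The second, with the formulas of Stone and Plancherel, gives for $f=1_K(H)F$
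\[
\int_\R\|1_{J_n}e^{-itH}f\|^2dt\le C_F'e^{-2c|n|}.
\]
Let $\varphi(y)$ pass from $0$ to $1$ within $J_n$. Since $i[H,\varphi]=\varphi'\sigma_1$, the mean value of $\varphi$ in the state $e^{-itH}f$ changes by $O(e^{-2c|n|})$ over all time. So $f$ is trapped. Such states are dense in the range of $1_K(H)$, and the trapped states form a closed set.

Finally, let $E\in K$, and let $\gamma$ be a normalized smooth function supported near a crossing point on the edge $j$. As $\lambda\to\infty$, the function $T_j^*(e^{i\lambda y}\gamma)$ equals $e^{i\lambda y}\gamma e_j(\lambda)+o(1)$, and its image under $D$ tends to zero. Shrinking the support of $\gamma$ gives a Weyl sequence at $E$. \qed

\section{Tight-binding ribbon}\label{s:lat}

\subsection{Proof of Theorem \ref{T3}}

(i) It suffices to consider sequences $E_N\in K_{N,M}$ with $E_N\to E$ and $U_N(E_N)\to U$. Then $U^{-1}-\bS_{\dagger\dagger}(E)$ is invertible.

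We first solve the limit problem. Let $w^+,\overline{w^-}\in\mathcal E(E)$. For $w^-$ the incoming amplitudes are the conjugates of $c^\out(\overline{w^-})$, so its scattering matrix is $\overline S^{\,-1}=S^T$. Write $\alpha$ for the incoming and $\alpha'$ for the outgoing amplitudes of the pair; then $\alpha'=\bS\alpha$. At a source $c_p^+$ is incoming and $c_p^-$ is outgoing, and at a sink it is the reverse. So the relations in Proposition \ref{P2}(iii) read $\alpha_\dagger=U\alpha_\dagger'$. They imply
\begin{equation}\label{solve}
\alpha_\dagger=(U^{-1}-\bS_{\dagger\dagger})^{-1}\bS_{\dagger\bullet}\alpha_\bullet,\qquad\alpha_\bullet'=\lim\Sigma_N(E_N)\alpha_\bullet .
\end{equation}

Now let $\psi_N$ solve $H_N\psi_N=E_N\psi_N$ with fixed incoming amplitudes $\alpha_\bullet$. After subtracting the cut-off incoming waves we have a radiating solution whose right-hand side is bounded in $\cH^1$. Suppose that $\|\chi_0\psi_N\|_{-1}$ is unbounded. After normalization, Proposition \ref{P2} gives a non-zero solution of the limit problem with $\alpha_\bullet=0$. By (\ref{solve}) it has $\alpha=0$, which contradicts Theorem \ref{TS}. So Proposition \ref{P2} applies without normalization, and $S_N(E_N)\alpha_\bullet\to\alpha_\bullet'$. This proves the first assertion.

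For the second, note that $dy_p/dE=1/b_p$ and $2\pi/3a=\pi N/\sqrt3$. Uniformly for $E\in K$ and $s\in[0,1]$,
\[
U_N(E+s/N)=U_N(E)\operatorname{diag}(e^{i\tau_ps})+o(1),\qquad\tau_p=\frac{\pi}{\sqrt3\,|b_p|}>0 .
\]
Hence on $[E,E+1/N]$ the function $\det(1-U_N\bS_{\dagger\dagger})$ differs by $o(1)$ from one of the functions
\[
s\mapsto\det\big(1-U\operatorname{diag}(e^{i\tau_ps})\bS_{\dagger\dagger}(E)\big),\qquad U\text{ unitary},\ E\in K .
\]
These form a compact family of entire functions. None vanishes identically, since each tends to $1$ as $\Im s\to+\infty$. So the measure of the set of $s\in[0,1]$ where the modulus is at most $\delta$ tends to zero with $\delta$, uniformly in the family. It remains to cover $K$ by intervals of length $1/N$ and to use Cramer's rule.

(ii) By density we may assume that the energies of $f$ lie in the interior of a compact set $K\subset\Omega$. Choose $F\in C_c^\infty(\Pi)^2$ with $\|f-F\|<\delta$. Put $F_N=e^{-i\kappa y}F$ and $\eta=1/t_N$. Then $\limsup\|f_N-F_N\|\le\delta$. By Plancherel's formula, the time average for $F_N$ is at most a constant times
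\[
\frac\eta\pi\int_\R\|1_{|y|>R+1}(H_N-E-i\eta)^{-1}F_N\|^2\,dE .
\]
By (\ref{cons}), the spectral measures of $F_N$ converge weakly to that of $F$. So the part of the integral outside $K$ has upper limit at most $\delta^2$.

For $E\in K$ we argue as in Theorem \ref{TS}(ii), using Proposition \ref{P2}(ii) and $N\eta\to\infty$. The functions $(H_N-E-i\eta)^{-1}F_N$ have uniformly bounded $\mathcal M$ and converge weakly to $(\mathcal R(E)F,0)$. By (\ref{tail}) their part $\psi_0$ contributes $O(\eta)$. Since $\eta\|\chi_mw_m\|^2\lesssim1$, the waves contribute in the limit at most
\[
C\int_K\sum_m|c_m(\mathcal R(E)F)|^2dE .
\]
The wave components of $S\mathcal Ff$ vanish by Theorem \ref{Tcrit}. By (\ref{dens}) the last expression is therefore at most $2\pi C\delta^2$. Let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{T4}}

By Sect.~\ref{s:chain}, $E\in\Omega$. In the first valley both crossing points are sources and both waves are outgoing. So $S$ is a unitary $2\times2$ matrix with entries $S_{\pm,j}$, where $\pm$ marks the end and $j$ the edge. The blocks $\bS_{\bullet\bullet}$ and $\bS_{\dagger\dagger}$ vanish, and Theorem \ref{T3}(i) with $M=1$ gives
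\[
G_N=\big|S_{+,0}S_{-,0}e^{i\phi_{p_0}}+S_{+,1}S_{-,1}e^{i\phi_{p_1}}\big|^2+o(1).
\]
By unitarity both terms have squared modulus $\mathcal V/4$, where $\mathcal V=4|S_{-,0}S_{-,1}|^2$. If $\mathcal V\ne0$, the orthogonality of the rows gives
\[
\frac{S_{+,1}S_{-,1}}{S_{+,0}S_{-,0}}=-e^{i\vartheta},\qquad\vartheta=2\arg\frac{S_{-,1}}{S_{-,0}} .
\]
This proves the first formula.

By the last sentence of Proposition \ref{P2}, the same argument applies to $\mathcal P(y-\Delta x)$, with $S$ computed for $\mathcal P(y)$. The reflection $(u,v)(x,y)\mapsto(v,u)(1-x,y)$ commutes with $D+\mathcal P$. It exchanges $\Psi_{p_0}$ and $\Psi_{p_1}$, and it multiplies each wave by a sign, because the eigenvalues of $h(k)$ are simple. Hence $S_{-,1}=\pm S_{-,0}$, so that $\mathcal V=1$ and $e^{i\vartheta}=1$. Finally, $y_{p_1}-y_{p_0}=\Delta$ and $\beta_{p_1}=-\beta_{p_0}=\Delta$. Inserting this in (\ref{phase}) gives (\ref{valve}). \qed

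\appendix
\section{Proof of Lemma \ref{L1}}\label{a:A}

On the lattice $\big|1-|\mu|\big|$ is comparable to $\varepsilon\rho$, and $\nu=(r+\frac13)\varepsilon$. Differentiation gives, in both models, the pointwise bound
\[
|\partial_k^me_j|\lesssim\rho^{1/2-m}e^{-c\rho\nu}.
\]
So $T_j\nu^l$ is a symbol of order $-l$. Without the cut-off $\varsigma$, the vector $e_j$ solves $he=0$ on the half-line and has norm $\theta$ there. Hence $he_j$ and $\|e_j\|^2-\theta^2$ are $O(e^{-c\rho})$, together with their derivatives. Since $e_0\perp e_1$, the statements about orders follow.

We prove (\ref{Q}) for the $v$ component on the lattice, assuming as we may that $\rho\ge2$. Let $v_{n+1}-\mu v_n=\varepsilon f_n$. If $|\mu|>1$, we solve backwards from $v_{N+1}=0$, and Young's inequality gives
\[
\|v\|\le\frac{\varepsilon\|f\|}{|\mu|-1}\lesssim\rho^{-1}\|f\|.
\]
If $|\mu|<1$, we solve forwards and get $v_n=v_1\mu^{n-1}+\tilde v_n$ with $\|\tilde v\|\lesssim\rho^{-1}\|f\|$. The operator $Q$ reduces the norm of the first term by a factor $O(e^{-c\rho})$. The $u$ component is symmetric, and in the continuum the sums become integrals.

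For (\ref{TV}) write $V=V_j+\nu V_j^\nu+\nu^2\tilde V$ with $\tilde V\in\mathcal C$. By (\ref{calc}), up to operators of order $-2$,
\[
T_jV=V_jT_j-iV_j'\,\partial_kT_j+V_j^\nu\,T_j\nu .
\]
Multiply the last two terms on the right by $1=\sum T_i^*T_i+Q$. Both terms have order $-1$, so (\ref{Q}) bounds the parts with $Q$. The operators $(\partial_kT_j)T_i^*=\frac12\delta_{ij}\partial_k\|e_j\|^2$ have every negative order, and $T_j\nu T_i^*=\delta_{ij}d$. This gives (\ref{TV}).

For $\rho\ge2$ and up to $O(e^{-c\rho})$, we have $d=1/(2k)$ in the continuum and $d=\varepsilon\big((1-\mu^2)^{-1}-\frac23\big)$ on the lattice. Substitute $k=(2t-\pi)/a$, so that $\mu=-2\sin t$ and $\varepsilon\,dk=\sqrt3\,dt$. With $t_0=\pi/6-a\xi/2$, the integral in (\ref{int}) becomes
\[
\sqrt3\int_{-t_0}^{t_0}\Big(\frac1{1-4\sin^2t}-\frac23\Big)dt=\log\frac{1+\sqrt3\tan t_0}{1-\sqrt3\tan t_0}-\frac{4t_0}{\sqrt3}
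=\log\frac{\sqrt3}{a\xi}-\frac{2\pi}{3\sqrt3}+O(a\xi).
\]
Since $\sqrt3/a=3N/2$, this is (\ref{int}). \qed

\section{Proof of Theorem \ref{Tfree}}\label{a:B}

Put $\omega=z-V$. For large $\rho$ we have (\ref{far}). In a fixed complex neighbourhood of the remaining real $k$, the resolvent $(h(k)-\omega)^{-1}$ has only the simple poles $k_m$, and the range of the residue at $k_m$ is spanned by $X_m$. By Sect.~\ref{s:waves} the resolvent is uniformly bounded outside fixed small discs around the poles. The function $\hat F$ is entire and is $O(\|F\|_{-1})$ in this neighbourhood.

Each $k_m$ gives a wave that is outgoing at exactly one end. For that wave put
\[
Y_m(k)=\frac{\widehat{\chi_m'}(k-k_m)}{i(k-k_m)}\,X_m ,
\]
summed over the periods with the row signs in the lattice case. Then $(h-\omega)Y_m$ is the Fourier transform of $(D-\omega)\chi_mw_m$. Since $\widehat{\chi_m'}(0)\ne0$, there are unique $c_m=O(\|F\|_{-1})$ for which
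\[
\hat\psi_0=(h-\omega)^{-1}\hat F-\sum_mc_mY_m
\]
has no poles at the $k_m$. The maximum principle bounds $\hat\psi_0$ in the discs, and so $\|\psi_0\|_{-1}\lesssim\|F\|_{-1}$.

For $\Im z>0$ a radiating function lies in $\cH^{-1}$, and uniqueness is clear. For real $z$ and $F=0$ we have $\hat\psi_0=-\sum c_mY_m$ almost everywhere. This is locally square integrable only if all $c_m$ vanish. \qed

\end{document}
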